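\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf A monotone iteration for the Smoluchowski coagulation-diffusion equation}

\vspace{0.2in}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A short proof is given of Norris's theorem on existence, uniqueness and mass
conservation for measure solutions of the coagulation-diffusion equation.
The loss rate is rewritten as a decreasing function of the unknown.
A single increasing iteration of linear equations then constructs the solution
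and compares it with every other solution. No contraction argument is needed,
and positivity is automatic. The theorem is obtained in full, and mass
conservation is shown to require only that the initial mass be finite.
\end{abstract}

\section{Introduction}\label{I}

Consider a cloud of particles in $\R^d$, each carrying a type $y$ from a set $E$.
The particles move as Brownian motions, with diffusivities fixed by their types,
and two particles at the same place may merge. Their concentration
$\mu_t(dx,dy)$ is modelled by the equation
\begin{equation}\label{CD}
\dot\mu_t=\tfrac12a\Delta\mu_t+K^+(\mu_t)-K^-(\mu_t),
\end{equation}
in which $K^+$ and $K^-$ are the gain and loss due to coagulation.
Norris \cite[Theorem 6.1]{N14} proved that, under conditions which allow both
diffusivity and coagulation rates to be unbounded, there is a maximal strong
solution, which is the only solution for as long as it lasts.
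Our purpose is to give a simpler proof.

The obstacle to solving \eqref{CD} by monotone iteration is that more particles
mean a higher rate of loss. However, for a suitable weight $w$, this rate is a
multiple of the local moment $\int w(y)\mu_t(x,dy)$, minus a term which increases
with $\mu$. Formally, the local moment equals its value under free diffusion,
minus a dissipation term which also increases with $\mu$. After this substitution
the loss rate decreases with $\mu$, and one can iterate upwards from zero.

The present section concludes with the framework and hypotheses, which are those
of \cite{N14}. Section \ref{SOL} defines solutions and proves an a priori bound and
conservation of mass. Section \ref{HK} deals with the linear equation.
Earlier work, and our debts to it, are described in Section \ref{RW}.
The main result, Theorem \ref{T1}, is stated and proved in Section \ref{EU},
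and Section \ref{ES} specializes it to colloidal particles.
No result from \cite{N14} is assumed. Our tools are the convergence theorems of
integration, Gronwall's lemma and the Markov property of Brownian motion.

Fix a standard measurable space $(E,\cE)$ and measurable functions
$m,a:E\to(0,\infty)$, the \emph{mass} and \emph{diffusivity}.
Fix also a finite kernel $K(y,y',dz)$ from $E\times E$ to $E$, symmetric in
$y,y'$, such that $m(z)=m(y)+m(y')$ for $K(y,y',\cdot)$-almost all $z$. Put
$$
E_k=\{y\in E:2^{-k}\le m(y)\le2^k\}.
$$
A function $f$ on $E$ is \emph{locally bounded} if it is bounded on each $E_k$.
It is \emph{$K$-decreasing} if $f(z)\le f(y)$, and \emph{$K$-subadditive} if
$f(z)\le f(y)+f(y')$, in each case for all $y,y'$ and
$K(y,y',\cdot)$-almost all $z$.
Let $\phi:(0,\infty)\to(0,\infty)$ be continuous, with $\phi(r)/r$
non-increasing, and put $w=a^{d/2}\phi(m)$. The standing hypothesis is
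\begin{equation}\label{A}
\begin{gathered}
\text{$a$ and $a^{-1}$ are locally bounded,\quad $a$ is $K$-decreasing,}\\
\inf_Ew>0,\qquad K(y,y',E)\le w(y)w(y')\quad\text{for all }y,y'\in E.
\end{gathered}
\end{equation}
In particular, $w$ is locally bounded.

Let $\cM$ consist of the finite measures on $\R^d\times E$ with absolutely
continuous marginal on $\R^d$. A \emph{process} is a family $(\rho_t)_{t<T}$ in
$\cM$ depending measurably on $t$. As $E$ is standard, we can write
$\rho_t(dx,dy)=\rho_t(x,dy)dx$ for a kernel which is measurable in $(t,x)$.
Relations involving $x$ are meant to hold, for each $t$, outside a Lebesgue null
set which does not depend on $y$. For measurable $f\ge0$ on $E$, we write
$$
\ip f\rho(x)=\int_Ef(y)\rho(x,dy),\qquad (f,\rho)=\|\ip f\rho\|_1,
$$
where $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. The gain and loss terms are
\begin{gather*}
K^+(\rho)(x,dz)=\frac12\int_{E\times E}K(y,y',dz)\rho(x,dy)\rho(x,dy'),\\
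K^-(\rho)=c(\rho)\rho,\qquad c(\rho)(x,y)=\int_EK(y,y',E)\rho(x,dy').
\end{gather*}
The heat semigroup is given by $P_0\rho=\rho$ and, for $t>0$, by
$$
P_t\rho(x,dy)=\int_{\R^d}p^{t,x,x'}(y)\rho(x',dy)dx',\qquad
p^{t,x,x'}(y)=\frac{e^{-|x-x'|^2/2a(y)t}}{(2\pi a(y)t)^{d/2}}.
$$

We fix throughout an initial measure $\mu_0\in\cM$ and a measure $\mu_0^*$ on $E$
such that
\begin{equation}\label{M0}
(w,\mu_0)<\infty,\qquad \mu_0\le dx\otimes\mu_0^*,\qquad
M:=\ip w{\mu_0^*}<\infty.
\end{equation}
Put $u_t=\ip w{P_t\mu_0}$. Since $P_t$ preserves both the distribution of types
and the measure $dx\otimes\mu_0^*$, we have
$\|u_t\|_1=(w,\mu_0)$ and $\|u_t\|_\infty\le M$. It follows from \eqref{A} that
\begin{equation}\label{BD}
\ip w\rho\le u_t\quad\text{implies}\quad
c(\rho)\le Mw\quad\text{and}\quad(1,K^\pm(\rho))\le M(w,\mu_0).
\end{equation}

\section{Solutions and a priori bounds}\label{SOL}

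A process $(\nu_t)_{t<T}$ with $\nu_0=\mu_0$ is a \emph{solution} to \eqref{CD} if,
for all $t<T$,
\begin{equation}\label{WCD}
\nu_t+\int_0^tP_{t-s}K^-(\nu_s)ds=P_t\mu_0+\int_0^tP_{t-s}K^+(\nu_s)ds
\end{equation}
and, for all $R<\infty$,
\begin{equation}\label{W}
\int_0^t\ip{a^{d/2}m1_{\{m\le R\}}}{P_{t-s}K^+(\nu_s)}ds<\infty\quad\text{a.e.}
\end{equation}
It is a \emph{strong solution} if, for all $t<T$, it satisfies \eqref{WCD} and
\begin{equation}\label{S}
\sup_{s\le t}\,(w,\nu_s)<\infty,\qquad
\int_0^t\|\ip{w^2}{\nu_s}\|_\infty ds<\infty.
\end{equation}
A solution is \emph{conservative} if $(m,\nu_t)=(m,\mu_0)<\infty$ for all $t<T$.

Since $K$ is symmetric, the product of a $K$-subadditive function and a
$K$-decreasing function, both non-negative, is $K$-subadditive.
Now $a^{d/2}$ and $a^{d/2}p^{t,x,x'}$ are non-decreasing functions of $a$, so
they are $K$-decreasing. Hence, for $f\ge0$,
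\begin{equation}\label{SUB}
\text{if $a^{-d/2}f$ is $K$-subadditive, then so are $f$ and $fp^{t,x,x'}$.}
\end{equation}
This applies to $f=w$, because $a^{-d/2}w$ is the product of $m$ and $\phi(m)/m$.

Write $\{f\}(y,y',z)=f(z)-f(y)-f(y')$ and define
$$
\ip f{P_tK(\rho)}(x)=\frac12\int\{fp^{t,x,x'}\}(y,y',z)\,
K(y,y',dz)\rho(x',dy)\rho(x',dy')dx'.
$$
This equals $\ip f{P_tK^+(\rho)}-\ip f{P_tK^-(\rho)}$ wherever the first of these
terms is finite. For $f$ as in \eqref{SUB}, the integrand is non-positive, so the
integral always makes sense. Thus, for any process $\rho$, the \emph{dissipation}
$$
D_t(\rho)=-\int_0^t\ip w{P_{t-s}K(\rho_s)}ds
$$
is a function on $\R^d$ with values in $[0,\infty]$, and it increases with $\rho$.

\begin{proposition}\label{P1}
Every solution $(\nu_t)_{t<T}$ satisfies $\ip w{\nu_t}+D_t(\nu)\le u_t$ for all $t<T$.
\end{proposition}

\begin{proof}
Put $w_n=a^{d/2}\min\{\phi(m),nm\}1_{\{m\le n\}}$. Then $w_n\uparrow w$, and
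$a^{-d/2}w_n$ is $K$-subadditive, being $m$ times a non-increasing function of $m$.
Integrate $w_n$ over $E$ against \eqref{WCD}. The right side is finite almost
everywhere by \eqref{W}, so we may rearrange to get
$$
\ip{w_n}{\nu_t}-\int_0^t\ip{w_n}{P_{t-s}K(\nu_s)}ds=\ip{w_n}{P_t\mu_0}\le u_t.
$$
By \eqref{SUB}, the integrands $-\{w_np^{t-s,x,x'}\}$ are non-negative.
They converge to $-\{wp^{t-s,x,x'}\}$, so Fatou's lemma gives the result.
\end{proof}

Since $w$ is $K$-subadditive, any process satisfying \eqref{S} also satisfies
\begin{equation}\label{FIN}
\int_0^t(w,K^+(\nu_s))ds\le\int_0^t(w,K^-(\nu_s))ds
\le\int_0^t\|\ip{w^2}{\nu_s}\|_\infty(w,\nu_s)ds<\infty.
\end{equation}
As $a^{d/2}m1_{\{m\le R\}}\le Rw/\phi(R)$, this implies \eqref{W}.
So strong solutions are solutions.

\begin{proposition}\label{P2}
If $(m,\mu_0)<\infty$, then every strong solution is conservative.
\end{proposition}

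\begin{proof}
Abbreviate $m=m(y)$ and $m'=m(y')$, and likewise for $w$. Put
$$
l_R=m\wedge R+m'\wedge R-(m+m')\wedge R.
$$
Then $0\le l_R\le m\wedge m'$, and $l_R\to0$ as $R\to\infty$.
Integrate the bounded function $m\wedge R$ over $\R^d\times E$ against \eqref{WCD}.
All terms are finite, by Proposition \ref{P1} and \eqref{BD}, and we find
$$
(m\wedge R,\mu_0)-(m\wedge R,\nu_t)
=\frac12\int_0^t\!\int l_R\,K(y,y',E)\nu_s(x,dy)\nu_s(x,dy')dxds.
$$
The right side is non-negative, so $(m,\nu_t)\le(m,\mu_0)$ for all $t$.
By considering which of $w,w'$ is the larger, we see that
$$
l_RK(y,y',E)\le(m\wedge m')ww'\le m(w')^2+m'w^2.
$$
The integral of this bound is at most
$2(m,\mu_0)\int_0^t\|\ip{w^2}{\nu_s}\|_\infty ds<\infty$.
Now let $R\to\infty$, using dominated convergence.
\end{proof}

\section{Heat flow with killing}\label{HK}

A \emph{killing rate} is a measurable function $b_t(x,y)$ with $0\le b\le Mw$.
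Given $s\ge0$ and $(x,y)$, let $(X_r)_{r\ge s}$ be a Brownian motion of diffusivity
$a(y)$ with $X_s=x$, and put $Z_t=\exp(-\int_s^tb_r(X_r,y)dr)$.
For $\sigma\in\cM$ and $t\ge s$, define $P^b_{ts}\sigma\in\cM$ by
$$
\int f\,d(P^b_{ts}\sigma)=\int\E\big(f(X_t,y)Z_t\big)\sigma(dx,dy),\qquad f\ge0.
$$
This is the Feynman--Kac propagator of $\frac12a\Delta-b$. It is unaffected by
changing $b$ on a null set of points $(r,x)$, because $X_r$ has a density.
Note that $P^b_{ts}\le P_{t-s}$, and that $P^b_{ts}$ increases when $b$ decreases.

\begin{proposition}\label{LIN}
Let $b$ be a killing rate, let $\sigma_0\in\cM$, and let $(\gamma_t)_{t<T}$ be a
process of bounded total mass. Then
\begin{equation}\label{FK}
\sigma_t=P^b_{t0}\sigma_0+\int_0^tP^b_{ts}\gamma_sds
\end{equation}
defines the unique process such that, for all $t<T$,
\begin{equation}\label{DU}
\sigma_t+\int_0^tP_{t-s}(b_s\sigma_s)ds=P_t\sigma_0+\int_0^tP_{t-s}\gamma_sds.
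\end{equation}
\end{proposition}

\begin{proof}
Multiply the identity $Z_t+\int_s^tb_r(X_r,y)Z_rdr=1$ by $f(X_t,y)$ and take
expectations, using the Markov property at time $r$. This gives, for all
$\sigma\in\cM$,
$$
P^b_{ts}\sigma+\int_s^tP_{t-r}(b_rP^b_{rs}\sigma)dr=P_{t-s}\sigma.
$$
Take $\sigma=\gamma_s$, integrate over $s\in[0,t]$, and add the case $s=0$,
$\sigma=\sigma_0$. By Tonelli's theorem, the process \eqref{FK} satisfies \eqref{DU}.

Given two processes satisfying \eqref{DU}, let $\delta(t)$ be the total variation
of their difference on $\R^d\times E_k$. Then $\delta$ is bounded on compact
intervals, and $\delta(t)\le M(\sup_{E_k}w)\int_0^t\delta(s)ds$.
Hence $\delta=0$, for every $k$.
\end{proof}

Following \cite{N14}, we call a process $(\nu_t)_{t<T}$ a \emph{Markov solution} if
$\|\ip w{\nu_t}\|_1$ and $\|\ip w{\nu_t}\|_\infty$ are bounded on compact
subintervals of $[0,T)$ and
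\begin{equation}\label{MS}
\nu_t=P^{c(\nu)}_{t0}\mu_0+\int_0^tP^{c(\nu)}_{ts}K^+(\nu_s)ds,\qquad t<T.
\end{equation}

\begin{proposition}\label{P3}
Every solution is a Markov solution.
\end{proposition}

\begin{proof}
Proposition \ref{P1} gives the required bounds. By \eqref{BD}, we can apply
Proposition \ref{LIN} with $b=c(\nu)$ and $\gamma=K^+(\nu)$, for which \eqref{DU}
is \eqref{WCD}.
\end{proof}

\section{Related work}\label{RW}

Function-valued solutions for continuous masses were constructed by Amann \cite{Am}
and by Lauren\c cot and Mischler \cite{LM}. Hammond and Rezakhanlou \cite{HR}
derived uniqueness and mass conservation from moment bounds in the discrete case.
We refer to \cite[Section 5]{N14} for a fuller account.

The proof of Theorem \ref{T1} in \cite{N14} extends a truncation method from the
spatially homogeneous theory \cite{N99,N00}. At each level of truncation, a
nonlinear system for two measures is solved by Picard iteration in a Banach space
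of signed measures, and is then continued in time. A second Picard iteration proves
positivity. A third compares the truncated solution with the next one, and with an
arbitrary solution. These steps occupy \cite[Lemmas 6.2 and 6.3]{N14}.
All of them are replaced here by the induction which proves Lemma \ref{L1}.
We also dispense with the weak formulation, by which \cite{N14} passes from
\eqref{FK} to \eqref{DU}, and with the estimate for $(mw,\mu_t)$ used there for mass
conservation.

Several ingredients are taken from \cite{N14}, and are reproved here for
completeness. They are the observation \eqref{SUB}, Proposition \ref{P1}, the
second-moment calculation in Lemma \ref{L2}, and the plan of constructing a minimal
process with a defect $\eta$ which is then removed by Gronwall's lemma.

We know of two other approaches to closely related statements.
Armend\'ariz \cite{Ar} simplified Norris's truncation method to prove uniqueness for
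a mass flow equation on the circle. Li \cite{Li} proved uniqueness among solutions
with bounded second moment, and existence by an iteration scheme, for a class of
diffusivities not confined to \eqref{A}. He takes $E=(0,\infty)$, with $w$
non-decreasing and masses bounded away from zero. Neither result contains
Theorem \ref{T1}.

Monotone iteration is classical in kinetic theory. Arkeryd \cite{Ark} used
conservation laws to put the homogeneous Boltzmann equation in monotone form, and
Kaniel and Shinbrot \cite{KS} iterated lower and upper bounds together.
Closest to our scheme is the work of Gr\"unfeld \cite{G}, who adapted Arkeryd's
method to dissipated moments, compensating by the accumulated dissipation, and
applied it to Smoluchowski's equation without diffusion. The moment there is a
Banach space norm. Here it is a function of position, and the argument is carried
out pointwise, with the dissipation transported by the heat kernel.

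\section{Existence and uniqueness}\label{EU}

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{M0}, and put $\alpha=\ip{w^2}{\mu_0^*}\in[0,\infty]$.
There is a time $\zeta\in[\alpha^{-1},\infty]$ and a strong solution
$(\mu_t)_{t<\zeta}$ to \eqref{CD} starting from $\mu_0$ such that, for every
solution $(\nu_t)_{t<T}$ starting from $\mu_0$,
\begin{itemize}
\item[\rm(i)] if $T\le\zeta$, then $\nu_t=\mu_t$ for all $t<T$;
\item[\rm(ii)] if $T>\zeta$, then $(\nu_t)_{t<T}$ is not strong.
\end{itemize}
In addition,
\begin{itemize}
\item[\rm(iii)] $(\mu_t)_{t<\zeta}$ is a Markov solution;
\item[\rm(iv)] if $(m,\mu_0)<\infty$, then $(\mu_t)_{t<\zeta}$ is conservative;
\item[\rm(v)] $\zeta=\infty$ if $\alpha<\infty$ and there is a measurable function
$v$, with $0\le v\le Cw$ for some constant $C$, such that $a^{-d/2}wv$ is
$K$-subadditive and
\begin{equation}\label{VW}
K(y,y',E)\le w(y)v(y')+v(y)w(y'),\qquad y,y'\in E.
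\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 6.1]{N14}, except that (iv) is stated there under the
hypothesis $(mw,\mu_0)<\infty$, which is stronger because $\inf w>0$.
We deduce the theorem from two lemmas, and prove these afterwards.

\begin{lemma}\label{L1}
There is a process $(\mu_t)_{t\ge0}$ starting from $\mu_0$, and a measurable function
$\eta_t(x)\ge0$, such that, for all $t$,
\begin{gather}
\ip w{\mu_t}+\eta_t+D_t(\mu)=u_t,\label{E1}\\
\mu_t+\int_0^tP_{t-s}\big(K^-(\mu_s)+\eta_sw\mu_s\big)ds
=P_t\mu_0+\int_0^tP_{t-s}K^+(\mu_s)ds,\label{E2}
\end{gather}
and such that every solution $(\nu_t)_{t<T}$ satisfies
\begin{equation}\label{E3}
\mu_t\le\nu_t,\qquad\ip w{\nu_t}\le\ip w{\mu_t}+\eta_t,\qquad t<T.
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
If $\alpha<\infty$, then the process constructed in Lemma \ref{L1} satisfies
$\|\ip{w^2}{\mu_t}\|_\infty\le\alpha/(1-\alpha t)$ for $t<\alpha^{-1}$.
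Under the hypotheses of {\rm(v)}, it satisfies
$\|\ip{w^2}{\mu_t}\|_\infty\le\alpha e^{2C\alpha t}$ for all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mu$ and $\eta$ from Lemma \ref{L1} and define
$$
\zeta=\sup\Big\{t\ge0:\int_0^t\|\ip{w^2}{\mu_s}\|_\infty ds<\infty\Big\}.
$$
Lemma \ref{L2} gives $\zeta\ge\alpha^{-1}$ and (v).
By \eqref{E1}, both $(w,\mu_t)$ and $\|\eta_t\|_1$ are at most $(w,\mu_0)$.
So, for $t<\zeta$, the process $\mu$ satisfies \eqref{S} and hence \eqref{FIN}.
We may therefore integrate $w$ over $\R^d\times E$ against \eqref{E2} and
rearrange, to get
$$
(w,\mu_t)+\int_0^t\|\eta_s\ip{w^2}{\mu_s}\|_1ds+\|D_t(\mu)\|_1=(w,\mu_0).
$$
Comparing this with the integral of \eqref{E1} over $\R^d$, we find
$$
\|\eta_t\|_1=\int_0^t\|\eta_s\ip{w^2}{\mu_s}\|_1ds
\le\int_0^t\|\ip{w^2}{\mu_s}\|_\infty\|\eta_s\|_1ds.
$$
By Gronwall's lemma, $\eta_t=0$ for $t<\zeta$.
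So \eqref{E2} shows that $(\mu_t)_{t<\zeta}$ is a strong solution.

Let $(\nu_t)_{t<T}$ be any solution. For $t<T\wedge\zeta$, \eqref{E3} gives
$\mu_t\le\nu_t$ and $(w,\nu_t)\le(w,\mu_t)<\infty$. Since $w>0$, this proves (i).
If $\nu$ is strong, then $\mu\le\nu$ implies that
$\int_0^t\|\ip{w^2}{\mu_s}\|_\infty ds<\infty$ for all $t<T$. So $T\le\zeta$,
which proves (ii). Finally, (iii) and (iv) follow from Propositions \ref{P3}
and \ref{P2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Consider pairs $(\rho,g)$, where $\rho$ is a process and $g_t(x)$ is a measurable
function. We think of $\rho$ as a lower bound for a solution, and of $g$ as an upper
bound for its $w$-moment. Accordingly, write $(\rho,g)\preceq(\rho',g')$ if
$\rho\le\rho'$ and $g\ge g'$. Call $(\rho,g)$ \emph{admissible} if
$\ip w{\rho_t}\le g_t\le u_t$ for all $t$. For an admissible pair, define
$b=b(\rho,g)$ by
\begin{align}
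b_t(x,y)&=c(\rho_t)(x,y)+w(y)\big(g_t-\ip w{\rho_t}\big)(x)\label{B1}\\
&=w(y)g_t(x)-\int_E\big(w(y)w(y')-K(y,y',E)\big)\rho_t(x,dy').\label{B2}
\end{align}
From \eqref{B1} we have $b\ge c(\rho)\ge0$. The integrand in \eqref{B2} is
non-negative, so $b\le Mw$, and $b$ decreases as $(\rho,g)$ increases.
Define $\Phi_k(\rho,g)=(\sigma,u-D(\rho))$, where
$$
\sigma_t=P^b_{t0}(1_{E_k}\mu_0)+\int_0^tP^b_{ts}K^+(\rho_s)ds.
$$
By \eqref{BD}, Proposition \ref{LIN} applies to $\sigma$.
Each of $P^b$, $K^+(\rho)$ and $D(\rho)$ increases with $(\rho,g)$.
Hence, for admissible pairs,
\begin{equation}\label{MON}
(\rho,g)\preceq(\rho',g')\text{ and }k\le k'\quad\text{imply}\quad
\Phi_k(\rho,g)\preceq\Phi_{k'}(\rho',g').
\end{equation}

\emph{The iteration.}
Put $(\mu^0,g^0)=(0,u)$ and $(\mu^{k+1},g^{k+1})=\Phi_{k+1}(\mu^k,g^k)$.
We claim that, for all $k$, the pair $(\mu^k,g^k)$ is admissible, $\mu^k$ is
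supported on $\R^d\times E_k$, and $(\mu^k,g^k)\preceq(\mu^{k+1},g^{k+1})$.
This holds for $k=0$, since $g^1=u$. Suppose that it holds for $k$.
Then $K^\pm(\mu^k)$ and $\mu^{k+1}$ are supported on $\R^d\times E_{k+1}$, and
$$
b(\mu^k,g^k)\mu^{k+1}\ge c(\mu^k)\mu^k=K^-(\mu^k).
$$
So Proposition \ref{LIN} gives
$$
\mu^{k+1}_t+\int_0^tP_{t-r}K^-(\mu^k_r)dr
\le P_t\mu_0+\int_0^tP_{t-r}K^+(\mu^k_r)dr.
$$
Apply $P_s$, where $s\ge0$, and integrate over $E$ a locally bounded function
$f\ge0$. The terms containing $K^\pm$ are integrable over $\R^d$, by \eqref{BD} and
because $f$ is bounded on $E_{k+1}$. Hence
\begin{equation}\label{TEST}
\ip f{P_s\mu^{k+1}_t}\le\ip f{P_{s+t}\mu_0}+\int_0^t\ip f{P_{s+t-r}K(\mu^k_r)}dr.
\end{equation}
For $f=w$ and $s=0$, this reads $\ip w{\mu^{k+1}_t}\le g^{k+1}_t$.
Also $g^{k+1}\le u$, so $(\mu^{k+1},g^{k+1})$ is admissible.
Then $(\mu^{k+1},g^{k+1})\preceq(\mu^{k+2},g^{k+2})$ by \eqref{MON}, and the
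induction is complete.

\emph{The limit.}
Let $\mu^k\uparrow\mu$ and $g^k\downarrow g$.
Then $\ip w{\mu_t}\le g_t\le u_t$. Since $\inf w>0$, it follows that $\mu$ is a
process, and $(\mu,g)$ is admissible. By monotone convergence, $g=u-D(\mu)$ and,
using \eqref{B2}, $b(\mu^k,g^k)\downarrow b:=b(\mu,g)$.
By monotone convergence again,
$$
\mu_t=P^b_{t0}\mu_0+\int_0^tP^b_{ts}K^+(\mu_s)ds.
$$
Put $\eta=g-\ip w\mu$. Then \eqref{E1} holds, and $b\mu=K^-(\mu)+\eta w\mu$ by
\eqref{B1}. So Proposition \ref{LIN} gives \eqref{E2}.

\emph{The comparison.}
Let $(\nu_t)_{t<T}$ be a solution, and restrict all pairs to $[0,T)$.
By Proposition \ref{P1}, the pair $N=(\nu,\ip w\nu)$ is admissible,
$(0,u)\preceq N$, and $u-D(\nu)\ge\ip w\nu$.
Moreover $b(N)=c(\nu)$, and $\nu$ satisfies \eqref{MS} by Proposition \ref{P3}.
Therefore $\Phi_k(N)\preceq N$ for all $k$.
By \eqref{MON} and induction, $(\mu^k,g^k)\preceq N$ for all $k$.
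In the limit, this is \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Write $|\rho|_f=\sup_{s\ge0}\|\ip f{P_s\rho}\|_\infty$, and note that
$|\mu_0|_{w^2}\le\alpha$. Fix $\tau>0$ and $x$, and put $p=p^{\tau,x,x'}$.
By \eqref{SUB}, both $w$ and $wp$ are $K$-subadditive.
On multiplying the two inequalities, we get
$$
\{w^2p\}(y,y',z)\le w(y)w(y')\big(p(y)+p(y')\big),\qquad
K(y,y',\cdot)\text{-a.e.}
$$
So, for any $v\ge0$ satisfying \eqref{VW}, and for $\rho=\mu^k_r$,
\begin{align*}
\ip{w^2}{P_\tau K(\rho)}(x)
&\le\int p(y)w(y)w(y')K(y,y',E)\rho(x',dy)\rho(x',dy')dx'\\
&\le\ip{w^2}{P_\tau\rho}(x)\,\|\ip{wv}\rho\|_\infty
+\ip{wv}{P_\tau\rho}(x)\,\|\ip{w^2}\rho\|_\infty\\
&\le2|\rho|_{w^2}|\rho|_{wv}.
\end{align*}
Suppose that $h$ and $j$ are continuous functions such that
$|\mu^k_r|_{w^2}\le h(r)$ and $|\mu^k_r|_{wv}\le j(r)$ for $r\le t$.
Then \eqref{TEST}, with $f=w^2$, gives
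\begin{equation}\label{H}
|\mu^{k+1}_t|_{w^2}\le\alpha+2\int_0^th(r)j(r)dr.
\end{equation}

By \eqref{A}, we can always take $v=w/2$ and $j=h/2$. For $h(t)=\alpha/(1-\alpha t)$
and $t<\alpha^{-1}$, the right side of \eqref{H} then equals $h(t)$.

If instead $v$ is as in (v), we apply \eqref{TEST} with $f=wv$.
The last term is non-positive by \eqref{SUB}, so
$|\mu^k_t|_{wv}\le|\mu_0|_{wv}\le C\alpha$ for all $k$ and $t$.
For $j=C\alpha$ and $h(t)=\alpha e^{2C\alpha t}$, the right side of \eqref{H} again
equals $h(t)$.

In both cases, induction from $\mu^0=0$ shows that $|\mu^k_t|_{w^2}\le h(t)$ for all
$k$. The lemma follows by monotone convergence.
\end{proof}

\section{The Einstein--Smoluchowski case}\label{ES}

For spherical colloidal particles in $\R^3$, classified by their mass
$y\in(0,\infty)$, the usual rates are
$$
a(y)=y^{-1/3},\qquad
K(y,y_*,\cdot)=(y^{-1/3}+y_*^{-1/3})(y^{1/3}+y_*^{1/3})\,\delta_{y+y_*}.
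$$
As in \cite[Section 7]{N14}, choose $w(y)=y^{-1/3}+y^{1/3}$ and $v(y)=2y^{-1/3}$.
Then \eqref{A} and \eqref{VW} hold, $v\le2w$, and
$a^{-3/2}wv=2(y^{-1/6}+y^{1/2})$ is subadditive.
Suppose that $\mu_0\le dx\otimes\mu_0^*$, with
$$
\int(y^{-1/3}+y^{1/3})\mu_0(dx,dy)<\infty,\qquad
\int(y^{-2/3}+y^{2/3})\mu_0^*(dy)<\infty.
$$
By Theorem \ref{T1}, there is exactly one solution on $[0,\infty)$, and it is strong.
It conserves mass as soon as $\int y\,\mu_0(dx,dy)<\infty$.
The moment of order $4/3$ assumed for this purpose in \cite{N14} is not needed.

\end{document}
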